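\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\as}{\alpha_s}
\newcommand{\eq}[1]{eq.~\eqref{eq:#1}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dg}{{\mathsf d}}
\newcommand{\re}{{\rm Re}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bS}{{\mathbb S}}

\title{\bf Width-uniform matching of off-shell single-top production
to parton showers at NLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an MC@NLO matching for off-shell $t$-channel single-top
hadroproduction that remains stable for an arbitrarily small top width
$\Gamma$. A narrow-width shower is corrected by one accept/reject factor, which
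restores production--decay interference locally in both the gluon momentum and
the top virtuality. We prove that the absolute weight of the hard events,
relative to the Born cross section, is bounded uniformly in $\Gamma$, and that
the part due to gluons with energy up to order $\Gamma$ is
$\cO(\as(\Gamma/m)\ln(m/\Gamma))$. With width-independent counterterms the
former quantity grows at least as $\ln(m/\Gamma)$. With counterterms that depend
on the width but not on the virtuality, the latter does not vanish as
$\Gamma\to0$. In the abelian eikonal approximation we also prove that the
matched shower reproduces the all-order joint distribution of the top virtuality
and of any number of gluons, with an $\cO(\as^2)$ error free of logarithms. The
construction and the real-emission bounds apply to any tree of resonances whose
coloured external particles are quarks. All results are analytic.
\end{abstract}

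\section{Introduction}

Single-top events at the LHC give access to the $Wtb$ vertex and to the top mass
through the kinematics of the top decay products. The relevant observables are
sensitive to whether a gluon is emitted before or after the top decays. For
gluon energies $\omega$ well above the top width $\Gamma$ these alternatives add
incoherently, while for $\omega\ll\Gamma$ the top is not resolved at all. In
between, the radiation pattern depends on both $\omega/\Gamma$ and the top
virtuality~\cite{KSO,FKM,MY}. A simulation at next-to-leading order (NLO)
matched to a parton shower has to cover all three regimes.

The off-shell process $pp\to W^+bj$ was matched to showers with the MC@NLO
method~\cite{FW} by Frederix, Frixione, Papanastasiou, Prestel and
Torrielli~\cite{FFPPT}, whose work is our starting point. In their procedure a
re-mapping with a numerical jacobian preserves the top virtuality, shower
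radiation off the top is vetoed, and a free parameter $x_{\rm cut}$ controls
whether the top is written in the event record. They stress that the last choice
is not governed by any small parameter.

Resonance-preserving subtraction is also available in
POWHEG~\cite{JN,JLP}, where it underlies a recent single-top
generator~\cite{vB}, and in the dipole formalism~\cite{HLS}. MC@NLO counterterms
for radiation off intermediate tops have been built in ref.~\cite{DLPP}.
Preserving virtualities does not remove the soft logarithms of $\Gamma$ from the
subtracted real cross section. This was pointed out in section~3.4 of
ref.~\cite{JN}, together with the possibility of moving them to the soft-virtual
term. More recently the width has been included in the emission kernels.
Ref.~\cite{FRS} switches between two sets of dipoles at a scale of order
$\Gamma$ in lepton-pair production (see also ref.~\cite{BSV}). Closest to our
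aim is the work of H\"oche and Reichelt~\cite{HR}, who match
$e^+e^-\to W^+W^-b\bar b$ near the $t\bar t$ threshold by weighting the
interference with $\Gamma^2/(\omega^2+\Gamma^2)$. This is the profile obtained
after integration over the top virtualities.

In this work we give a matching whose counterterms reproduce the interference at
\emph{fixed} virtualities. The counterterms are positive, require only
colour-linked Born matrix elements, and include radiation off the resonances.
Our main result is a pointwise bound on their difference from the full off-shell
real matrix element, uniform in the widths. We show that neither
width-independent kernels nor functions of $\omega/\Gamma$ can attain it. The
bound also makes the ambiguity in the resonance history of hard events a power
correction, and no $x_{\rm cut}$ is needed. Our second result is an all-order
error bound for the matched shower in the abelian eikonal approximation. We know
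of no such bounds for the schemes above.

Several ingredients are known. Soft emission near a resonance was expressed
through amplitudes at two different energies in ref.~\cite{FY}, and the
production and decay currents are those of refs.~\cite{KSO,FKM}. The phase-space
maps are of the type used in refs.~\cite{CS,HLS,HR}. In QED, coherent exclusive
exponentiation~\cite{CEEX,JPS} includes the interference exactly through an
event weight, which sums over all assignments of the photons to production and
decay. Our correction factor is the one-emission form of such a weight. Here it
enters a unitary branching probability, one emission at a time.

In section~\ref{sec:setup} we define the matching. Section~\ref{sec:results}
contains its application to single top and our results, and
section~\ref{sec:concl} our conclusions. The longer derivations are given in two
appendices.

\section{Matching setup and assumptions\label{sec:setup}}

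\subsection{Resonances and radiation stages\label{sec:stages}}

Consider a tree-level process in the complex-mass scheme~\cite{CMS} whose
coloured external particles are massless quarks or antiquarks. We identify a
resonance $\beta$ with the set of final-state particles into which it decays. We
assume that any two of these sets are nested or disjoint, so that they form a
tree $\cT$, and that coloured resonances have spin $1/2$. A Born diagram may
contain any subset of $\cT$, so non-resonant diagrams are included.

A \emph{stage} is either the production, $v=0$, or the decay of a resonance,
$v\in\cT$. There are $n_s=1+|\cT|$ stages. The \emph{daughters} of a stage are
the particles and resonances directly attached to it, and the incoming partons
count as daughters of the production. We denote by $v(j)$ the stage of which $j$
is a daughter, and write $\beta\preceq v$ if $v$ is $\beta$ or descends from it.

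Let $k$ be the momentum of the emitted gluon, and $P_\beta$ the sum of the
momenta in $\beta$, gluon excluded. With $\gamma_\beta=m_\beta\Gamma_\beta$ and
$D_\beta(P)=P^2-m_\beta^2+i\gamma_\beta$, an emission in stage $v$ comes with
the denominators
\begin{equation}
\Delta_v=\prod_{\beta\in\cT}D^v_\beta\,,\qquad
D^v_\beta=\begin{cases}D_\beta(P_\beta+k)&\beta\preceq v\,,\\
D_\beta(P_\beta)&\text{otherwise}\,,\end{cases}
\end{equation}
and with the conserved current
\begin{equation}
J_v^\mu=\sum_{i\ \text{daughter of}\ v}{\bf T}_i\frac{p_i^\mu}{p_i\cdot k}
-{\bf T}_v\frac{P_v^\mu}{P_v\cdot k}\,,\qquad
{\bf T}_\beta=\sum_{i\in\beta}{\bf T}_i\,.
\end{equation}
The ${\bf T}_i$ are the colour operators of ref.~\cite{CS}, and the last term of
$J_v$ is absent for $v=0$. We denote by $M$ the full off-shell Born amplitude,
and set $B=|M|^2$ and $A=M\prod_\beta D_\beta$. The virtual and real matrix
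elements are $V$ and $R$. The measures $d\Phi_B$ and $d\Phi_R$ include flux and
parton densities, and $[dk]=d^3k/(2\omega(2\pi)^3)$. Energies and angles refer
to the collider frame: $\theta_j$ is the angle between the gluon and quark $j$,
and $\theta=\min_j\theta_j$.

We use units in which the masses are of order one, and take all $\gamma_\beta$
proportional to a single parameter $\gamma\le1$. The symbols $\lesssim$ and
$\cO$ imply constants that depend on the process and on the cuts, but
\emph{not} on $\gamma$ or on the phase-space point. Our bounds refer to compact
regions $\cB$ and $\cR$ of the Born and real phase spaces with the following
properties.
\begin{enumerate}
\item[a.)] The energies of the Born particles, the mutual angles of the massless
ones (beams included), and the $P_\beta^2$ are bounded away from zero.
\item[b.)] All propagator denominators are bounded away from zero, except for
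the $D_\beta$ and for $(p_j\pm k)^2$ with $j$ an external quark.
\item[c.)] The soft and collinear limits of $\cR$ lie in the interior of $\cB$.
The parton densities are Lipschitz, and bounded away from zero on $\cB$.
\item[d.)] The resonances can be on shell together inside the cuts, so that the
Born cross section $\sigma_B$ is of order $\prod_\beta\gamma_\beta^{-1}$.
\end{enumerate}
Thus $\cB$ plays the role of the generation cuts. Condition a.) leaves out the
corners where a quark is soft. These need no further subtraction and are
included in the matching formula, but not in our bounds. Condition b.) excludes
resonances that first appear in the real correction.

In gluon-initiated real channels the extra parton is a quark that belongs to no
resonance. The real matrix element and the usual collinear counterterm, built
with the initial-state map below, are then both $|\Delta_0|^{-2}$ times a
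function regular at $\gamma=0$. These channels need no modification, and we
discuss only gluon emission.

\subsubsection{Phase-space maps}

Each external quark $j$ defines a sector, with a map from a real configuration
to a Born one, $\bar\Phi_j$. If $j$ is outgoing, let $Q$ be the total momentum
of stage $v(j)$ with the gluon included, and set
\begin{equation}
L=Q-p_j-k\,,\qquad z=\frac{2Q\cdot p_j}{Q^2-L^2}\,,\qquad
\bar p_j=\frac{p_j}{z}\,,\qquad \bar L=Q-\bar p_j\,.
\label{eq:fsr}
\end{equation}
If $j$ is incoming and $j'$ is the other incoming parton, set
\begin{equation}
L=p_j+p_{j'}-k\,,\qquad z=\frac{L^2}{2p_j\cdot p_{j'}}\,,\qquad
\bar p_j=zp_j\,,\qquad \bar L=Q=\bar p_j+p_{j'}\,.
\label{eq:isr}
\end{equation}
In both cases $\bar L^2=L^2$. The particles that make up $L$ are transformed by
\begin{equation}
\Lambda^\mu{}_\nu=g^\mu{}_\nu
-\frac{2(L+\bar L)^\mu(L+\bar L)_\nu}{(L+\bar L)^2}
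+\frac{2\bar L^\mu L_\nu}{L^2}\,,
\end{equation}
and all others are unchanged. If $L$ is a single particle it is simply given the
momentum $\bar L$. The resonance denominators of $\bar\Phi_j$ are then exactly
the $D_\beta^{v(j)}$, and the direction of $j$ is preserved. As shown in
appendix~\ref{app:maps},
\begin{equation}
d\Phi_R=d\Phi_B\,[dk]\,\cJ_j\,,\qquad
\cJ_j=\frac{z\,\ell_j}{1-u}\,,\qquad
u=\frac{\bar p_j\cdot k}{\bar p_j\cdot Q}\,.
\label{eq:jac}
\end{equation}
Here $\ell_j=1$ if $j$ is outgoing, and $\ell_j$ is the ratio of the parton
densities at $\bar x_j/z$ and $\bar x_j$ if it is incoming. The same appendix
deals with stages that radiate but have no external quark among their daughters.

\subsection{Matching to a parton shower\label{sec:match}}

In sector $j$ we form, for each stage $w$, the vector in colour, spin and
gluon-polarisation space
\begin{equation}
y_w=g_s\,\frac{\varepsilon\cdot J_w\,A}{\Delta_w}
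=g_s\,\varepsilon\cdot J_w\,M\;\frac{\Delta_{v(j)}}{\Delta_w}\,,
\label{eq:y}
\end{equation}
with $J_w$, $A$ and $M$ evaluated at $\bar\Phi_j$. We define the
\emph{coherence factor}
\begin{equation}
\rho(y)=\frac{\big|\sum_wy_w\big|^2}{\sum_w|y_w|^2}\,,\qquad
0\le\rho\le n_s\,,
\label{eq:rho}
\end{equation}
where the upper bound is the Cauchy--Schwarz inequality. The counterterm is
\begin{equation}
K=\sum_jK_j\,,\qquad
K_j=\Theta_j\,h_j\,S_j\,|y_{v(j)}|^2\,\rho(y)\,,\qquad
h_j=\frac{1+z^2}{2z}\,.
\label{eq:K}
\end{equation}
The step function $\Theta_j$ requires $\bar\Phi_j\in\cB$ and $u<1/2$; the latter
condition acts as the shower starting scale. The function
\begin{equation}
S_j=\frac{(1-\cos\theta_j)^{-1}}{\sum_{l:\,v(l)=v(j)}(1-\cos\theta_l)^{-1}}
\end{equation}
is a partition of FKS type~\cite{FKS}, also evaluated at $\bar\Phi_j$.

For $\rho=1$, the rate $[dk]\cJ_jK_j/B$ defines a narrow-width shower, in which
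the stages radiate independently and preserve their virtualities. The rate with
$\rho$ included is obtained by generating trial emissions at $n_s$ times the
narrow-width rate, and accepting them with probability $\rho/n_s$. Any ordering
variable may be used. As in ref.~\cite{HKSS}, the first emission must be
generated with the counterterm itself.

Standard ($\bS$) and hard ($\bH$) events have the weights
\begin{equation}
d\sigma_\bS=d\Phi_B\Big[B+V+\sum_j\int[dk]\,\cJ_jK_j\Big]\,,\qquad
d\sigma_\bH=d\Phi_R\,(R-K)\,,
\label{eq:SH}
\end{equation}
with dimensional regularisation and mass factorisation understood. At first order
the shower adds $\sum_j\int d\Phi_B[dk]\cJ_jK_j\,[O(\Phi_R)-O(\Phi_B)]$ to an
infrared-safe observable $O$. This cancels both occurrences of $K$ in \eq{SH},
so the result is NLO accurate. Radiation off the resonances is part of $K$, and
need not be vetoed.

To evaluate $d\sigma_\bS$, let $d_-$ and $d_+$ be the smallest and the largest
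$|D_\beta|$ of the Born configuration, and let $P$ be the Born momentum of one
chosen resonance. Define
\begin{equation}
f_v(y)=(\rho(y)-1)|y_v|^2\,,\qquad
y^\circ_w=g_s\,\varepsilon\cdot J_wM\,,\qquad
\Theta^\circ=\Theta(d_--2P\cdot k)\,.
\end{equation}
Since $\sum_jS_jf_{v(j)}(y^\circ)=\sum_{v\ne w}\langle y^\circ_v,y^\circ_w\rangle$,
we have
\begin{align}
d\sigma_\bS&=d\Phi_B\Big[B+(V+I^0+I^\times)+\sum_j\int[dk]\,G_j\Big]\,,
\label{eq:Bbar}\\
I^\times&=\sum_{v\ne w}\int[dk]\,\Theta^\circ\langle y^\circ_v,y^\circ_w\rangle\,,
\qquad
G_j=S_j\big[\Theta_j\cJ_jh_jf_{v(j)}(y)-\Theta^\circ f_{v(j)}(y^\circ)\big]\,.
\end{align}
Here $I^0$ is the integral of the counterterm with $\rho=1$, including the
$\cO(\epsilon)$ part of the splitting kernel. It consists of colour-linked Borns
times width-independent functions, and is treated stage by stage as in an
on-shell calculation. The term $I^\times$ is a sum of eikonal integrals with an
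energy cutoff, which are listed in ref.~\cite{MadFKS}. The $G_j$ are integrable
in four dimensions.

All resonances are written in every event, whatever their virtuality. In an
$\bH$ event the gluon is assigned to stage $w$ with probability
\begin{equation}
\pi_w=\frac{1}{Z|\Delta_w|^2}\,,\qquad Z=\sum_v\frac{1}{|\Delta_v|^2}\,,
\label{eq:pi}
\end{equation}
in analogy with the Breit--Wigner projectors of ref.~\cite{JN}.

\section{Results\label{sec:results}}

\subsection{Single-top hadroproduction: coherence factor and virtual term
\label{sec:st}}

We consider the electroweak process of ref.~\cite{FFPPT},
\begin{equation}
q+b(p_a)\to q'+W^++b(p_b)\,,
\end{equation}
with $V_{tb}=1$ and transverse-momentum cuts on both outgoing quarks. There are
two stages, $0$ and $t$. With $P=p_W+p_b$, $x=P^2-m_t^2$, $\delta=2P\cdot k$ and
$\gamma=m_t\Gamma$, their denominators are $D_0=x+i\gamma$ and
$D_t=x+\delta+i\gamma$. At the Born level both reduce to $D=x+i\gamma$.

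No colour is exchanged between the two quark lines, so $B$ drops out of
\eq{rho}. In terms of the antennae
$W_{il}=-\big(p_i/p_i\cdot k-p_l/p_l\cdot k\big)^2$ of the Born momenta, with
$p_t=P$,
\begin{equation}
\rho=1+\frac{(W_{ab}-W_{at}-W_{tb})\,\re(D_0D_t^*)}
{(W_{at}+W_{qq'})\,|D_t|^2+W_{tb}\,|D_0|^2}\,,\qquad 0\le\rho\le2\,.
\label{eq:rhotop}
\end{equation}
It is convenient to factor out the gluon energy. We write
$d\nu=\as\,d\Omega\,d\delta/\delta$, with $\Omega$ the gluon direction in the
top rest frame, and introduce real vectors $e_0(\Omega)$ and $e_t(\Omega)$ by
\begin{equation}
[dk]\,\langle y^\circ_v,y^\circ_w\rangle=B\,d\nu\;e_v\cdot e_w\,,\qquad
c=e_0\cdot e_t\,.
\end{equation}
Near a quark only one of the two vectors is singular, as $1/\theta$, so that
$\int d\Omega\,|c|<\infty$. In particular, $a(\epsilon)=2\as\int d\Omega\,c$,
continued to $4-2\epsilon$ dimensions, is regular at $\epsilon=0$. In terms of it,
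\begin{equation}
I^\times=a(\epsilon)B\int_0^{|D|}\frac{d\delta}{\delta^{1+2\epsilon}}
=-a(\epsilon)B\,\frac{|D|^{-2\epsilon}}{2\epsilon}\,.
\label{eq:Ix}
\end{equation}

For the virtual term we use a known result~\cite{MY,FMS}. Up to terms suppressed
by powers of $D/m_t^2$, one has $V=V_h+V_s$. The hard part $V_h$ is $|D|^{-2}$
times the on-shell one-loop correction to production and decay. The soft part is
\begin{align}
V_s=2g_s^2C_FB\;\re\int\frac{d^{4-2\epsilon}l}{(2\pi)^{4-2\epsilon}}\,
&\frac{i}{l^2+i0}\,\frac{D}{D-2P\cdot l}
\left(\frac{P}{P\cdot l+i0}-\frac{p_a}{p_a\cdot l-i0}\right)\nonumber\\
&\cdot\left(\frac{p_b}{p_b\cdot l-i0}-\frac{P}{P\cdot l-i0}\right).
\end{align}
We write $D/(D-2P\cdot l)=1+2P\cdot l/(D-2P\cdot l)$. The first term gives a
scaleless integral. In the second, the gluon pole is the only one in the lower
half of the $l^0$ plane. Taking its residue,
\begin{equation}
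V_s=-a(\epsilon)B\;\re\int_0^\infty\frac{d\delta\,\delta^{-2\epsilon}}{D-\delta}
=a(\epsilon)B\,\frac{\pi\,\re(-D)^{-2\epsilon}}{\sin2\pi\epsilon}\,.
\end{equation}
Since $\re(-D)^{-2\epsilon}=|D|^{-2\epsilon}(1+\cO(\epsilon^2))$, comparison
with \eq{Ix} gives
\begin{equation}
V_s+I^\times=\cO(\epsilon)\,.
\label{eq:cancel}
\end{equation}
The non-factorisable virtual correction is thus cancelled at each Born point,
finite part included. At leading power, $V+I^0+I^\times$ is the soft-virtual
term of the narrow-width calculation.

\subsection{Event weights}

\subsubsection{Hard events}

Our main result is the following. For any process that satisfies the assumptions
of section~\ref{sec:stages}, everywhere in $\cR$ and for all $\gamma\le1$,
\begin{equation}
\boxed{\;|R-K|\;\lesssim\;\as\,\frac{\min(\omega,\theta)}{\omega^2\theta^2}\,
\sum_v\frac{1}{|\Delta_v|^2}\;}
\label{eq:main}
\end{equation}
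No pole approximation is made, and $\omega/\gamma$ is arbitrary. The proof is in
appendices~\ref{app:amp} and~\ref{app:H}. Integration of \eq{main}, carried out
in appendix~\ref{app:int}, has three consequences.
\begin{enumerate}
\item The right-hand side has integral $\lesssim\as\sigma_B$. If it is used as
the sampling density, every $\bH$ weight is $\lesssim\as\sigma_B$ in modulus.
The number of points needed for a given precision relative to $\sigma_B$ is
therefore bounded as $\gamma\to0$.
\item Soft gluons carry little of this weight. For any $E\le1$,
\begin{equation}
\int_{\cR,\ \omega<E}|d\sigma_\bH|\;\lesssim\;\as\sigma_B\,E\,\big(1+\ln(1/E)\big)\,.
\label{eq:softH}
\end{equation}
For $E\sim\Gamma$ this is a power correction. The interference region is
populated by the shower, with positive probabilities.
\item Two independent draws from \eq{pi} give different histories with
probability $\sum_{v\ne w}\pi_v\pi_w$. The weight affected by this ambiguity obeys
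\begin{equation}
\int_\cR|d\sigma_\bH|\sum_{v\ne w}\pi_v\pi_w\;\lesssim\;
\as\sigma_B\,\gamma\,(1+\ln^2\gamma)\,.
\label{eq:amb}
\end{equation}
\end{enumerate}

\subsubsection{Standard events}

Let $X=\prod_\beta|D_\beta|/\gamma_\beta\ge1$. In appendix~\ref{app:S} we bound
$G_j$ pointwise, and obtain
\begin{equation}
\int[dk]\,|G_j|\;\lesssim\;\as B\,(1+\ln X)\Big(1+\ln\frac{d_+}{d_-}\Big)
\;\lesssim\;\as B\,(1+\ln X)^2\,.
\label{eq:Gbound}
\end{equation}
Any power of $\ln X$ has a finite, width-independent Breit--Wigner average, so
the integral of \eq{Gbound} over $\cB$ is $\lesssim\as\sigma_B$. Item~1 above
therefore applies to the $G_j$ as well. For single top, \eq{cancel} shows in
addition that the remaining terms of \eq{Bbar} contain no logarithm of the width
at leading power. We have not analysed the virtual term of other processes.

\subsubsection{Comparison with other counterterms\label{sec:comp}}

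We now show that these properties fail for simpler kernels. Consider single top,
in a fixed patch of Born variables and gluon directions that contains the peak
$x=0$ and in which $\theta$, $|c|$ and $|A|$ are bounded away from zero. By
\eq{soft} below,
\begin{equation}
[dk]\,R=|A|^2d\nu\left[\frac{e_0^2}{|D_0|^2}+\frac{e_t^2}{|D_t|^2}
+2c\,\re\frac{1}{D_0D_t^*}+\cO(\omega Z)\right].
\end{equation}
A counterterm made of kernels times Born matrix elements, with maps that preserve
either $P^2$ or $(P+k)^2$, has the form
\begin{equation}
[dk]\,K'=|A|^2d\nu\left[\frac{\kappa_0}{|D_0|^2}+\frac{\kappa_t}{|D_t|^2}
+\cO(\omega Z)\right].
\end{equation}
Suppose that the $\kappa_v$ depend on $x$ only as $A$ and $e_v$ do, that is,
smoothly on the scale $m_t^2$. All these factors can then be evaluated at $x=0$
at the price of an error $\cO(|x|Z)$ in the brackets. There are two cases of
interest.
\begin{enumerate}
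\item[a.)] \emph{The kernels do not depend on the width}, as in
ref.~\cite{FFPPT}. We may take them at $\omega=0$, where infrared finiteness
requires $\kappa_0+\kappa_t=(e_0+e_t)^2$. Now
\begin{equation}
\frac\gamma\pi\int\frac{dx}{|D_v|^2}=1\,,\qquad
\frac\gamma\pi\int dx\,\re\frac1{D_0D_t^*}=\frac{4\gamma^2}{\delta^2+4\gamma^2}\,.
\end{equation}
For $\delta$ below a small fixed $\delta_0$, the difference of the two brackets,
integrated over the patch with $\gamma\,dx/\pi$, is therefore
$-2c\,\delta^2/(\delta^2+4\gamma^2)+\cO(\delta+\gamma\ln(1/\gamma))$.
Integrating its modulus over $\gamma<\delta<\delta_0$ gives, for small $\gamma$,
\begin{equation}
\int d\Phi_R\,|R-K'|\;\gtrsim\;\as\sigma_B\ln(1/\gamma)\,.
\end{equation}
These are the logarithms noted in ref.~\cite{JN}. The argument is unchanged for
maps that shift $x$ by other multiples of $\delta$.
\item[b.)] \emph{The kernels are arbitrary functions of $\delta/\gamma$}. This
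includes profiles of the type used in ref.~\cite{HR}. We use the identity
\begin{equation}
2\,\re\frac1{D_0D_t^*}=\frac1{|D_0|^2}+\frac1{|D_t|^2}
-\frac{\delta^2}{|D_0D_t|^2}\,.
\end{equation}
For $\delta\ne0$ the three functions of $x$ on the right are linearly independent
on any interval, because the polynomials $|D_t|^2$, $|D_0|^2$ and $1$ are.
Measure $x$ and $\delta$ in units of $\gamma$. The $L^1$ distance on $|x|<1$ of
the third function from the span of the first two is positive and continuous in
$\delta$, and hence bounded below for $1\le\delta\le2$. The neglected terms are
of relative order $\gamma$ in this window. For small $\gamma$ and any choice of
the $\kappa_v$, it follows that
\begin{equation}
\int_{\delta<2\gamma}d\Phi_R\,|R-K'|\;\gtrsim\;\as\sigma_B\,.
\end{equation}
By \eq{softH}, the same quantity for $K$ is
$\lesssim\as\sigma_B\,\gamma\ln(1/\gamma)$.
\end{enumerate}

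\subsection{Multiple emissions\label{sec:multi}}

The exact amplitude for $n$ soft gluons is a coherent sum over $2^n$ assignments
to production and decay. The shower instead applies \eq{rhotop} to each emission
separately. We can bound the resulting error in the abelian eikonal
approximation. In it, each quark line radiates its own abelian field with fixed
coupling $\as C_F$, the Born directions are frozen, recoil is kept only in the
top propagator, and $x$ ranges over the real line. We allow any cutoff that
restricts $\delta$ to an interval for each $\Omega$ and makes
$\int d\nu\,(e_0^2+e_t^2)$ finite.

The all-order result is known~\cite{GPS,FKM,CEEX}. Writing
$1/D=-i\int_0^\infty d\tau\,e^{iD\tau}$, where $\tau$ is proportional to the
decay time, the top acts at fixed $\tau$ as the classical current
$j_\tau=e_0+e^{i\delta\tau}e_t$, and radiates a coherent state. The density of
$x$ and of $n$ gluons, with respect to $dx\,d\nu_1\cdots d\nu_n/n!$,
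is\footnote{The residue taken in section~\ref{sec:st} gives the interference part
of the virtual exponent as $-\int d\nu\,c\,e^{-i\delta\tau}$. Its imaginary part
is proportional to $\int_0^\infty d\delta\,\sin(\delta\tau)/\delta=\pi/2$. This
constant phase is dropped before the cutoff is imposed.}
\begin{equation}
P_{\rm ex}=\frac\gamma\pi\left|\int_0^\infty d\tau\,e^{i(x+i\gamma)\tau}\,
e^{-\frac12\int d\nu\,|j_\tau|^2}\,\bigotimes_{i=1}^nj_\tau(k_i)\right|^2 .
\label{eq:Pex}
\end{equation}
By Parseval's identity its total probability is one.

In the same approximation $R=K$, so there are no $\bH$ events. The matched
simulation draws a Born value $x_B$, with $D=x_B+i\gamma$, from
$w(x_B)(1+b(x_B))$, where $w=\gamma/(\pi|D|^2)$. It then emits in the two stages
with rates $\kappa_v\,d\nu$, where $\kappa_v=\rho\,e_v^2$. The factor $\rho$ is
evaluated with $(D_0,D_t)=(D,D+\delta)$ for $v=0$, and with $(D-\delta,D)$ for
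$v=t$. Because the shower preserves $D$, the emissions form a Poisson process for
any ordering variable. The final value of $x$ is $x_B$ minus the sum of the
$\delta_i$ of the decay gluons. The $\bS$-event correction $b$ is the integrated
rate plus the first-order virtual term of \eq{Pex},
\begin{equation}
b=\int d\nu\left[\kappa_0+\kappa_t-e_0^2-e_t^2
-2c\,\re\frac{D^2}{D^2-\delta^2}\right].
\label{eq:b}
\end{equation}
We call the resulting distribution $P_{\rm MC}$.

In appendix~\ref{app:multi} we prove that there are constants $C$ and
$\alpha_0>0$, which depend only on the Born directions, such that for
$\as<\alpha_0$
\begin{equation}
\boxed{\;\sum_{n=0}^\infty\frac1{n!}\int dx\,d\nu_1\cdots d\nu_n\,
\big|P_{\rm MC}-P_{\rm ex}\big|\;\le\;C\as^2\;}
\label{eq:allorder}
\end{equation}
The constants are independent of the width and of the soft, collinear and
ultraviolet cutoffs. Thus the probability of \emph{any} event selection, for
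example a window in the reconstructed top mass combined with a veto on radiation,
is correct up to an absolute error $C\as^2$. This remains true when
$\as\ln(m_t/\Gamma)$ is large.

\section{Conclusions and outlook\label{sec:concl}}

We have shown that the bounded factor of \eq{rho} turns a narrow-width shower
into a local counterterm for the full off-shell real matrix element, uniformly in
the widths. Compared with ref.~\cite{FFPPT}, the resulting matching has
closed-form maps, retains radiation off the top, and has no $x_{\rm cut}$. Its
real-emission weights stay bounded as $\Gamma\to0$. Compared with kernels that
depend on $\omega/\Gamma$ but not on the virtuality, it reduces the hard-event
weight in the interference region by a power of $\Gamma/m$, up to a logarithm. In
the abelian eikonal approximation its all-order error is $\cO(\as^2)$, with no
logarithmic enhancement.

These statements are parametric. We have not evaluated the constants, including
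$\alpha_0$, and we have not implemented the method. The gain at the physical top
width, and the effect on LHC distributions, remain to be determined. Our
derivations do not cover gluons in the Born process or competing resonance trees,
and \eq{allorder} does not cover non-abelian correlations or the running of the
coupling. The extension to Born gluons is the natural next step, since it is
needed for $gg\to W^+W^-b\bar b$.

\appendix

\section{Technicalities on a single emission}

Throughout this appendix $U=\as Z/(\omega\theta)^2$, so that \eq{main} reads
$|R-K|\lesssim\min(\omega,\theta)\,U$. We use real polarisation vectors with
$\varepsilon^0=0$. Then $p_j\cdot\varepsilon=\cO(\theta_j)$, while $p_j\cdot k$
is of order $\omega\theta_j^2$ and $P_\beta\cdot k$ is of order $\omega$.

\subsection{Maps\label{app:maps}}

Solving eqs.~\eqref{eq:fsr} and~\eqref{eq:isr} for $z$ at given $\bar\Phi_j$ and
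$k$, we find
\begin{equation}
z=\frac{1-Q\cdot k/Q\cdot\bar p_j}{1-u}\quad(\text{outgoing})\,,\qquad
z=\frac{1-u}{1+p_{j'}\cdot k/p_{j'}\cdot\bar p_j}\quad(\text{incoming})\,.
\label{eq:z}
\end{equation}
The maps are therefore invertible, with $k$ restricted by $z>0$ and $z>\bar x_j$
respectively.

For outgoing $j$, at fixed $k$ and $L^2$, the phase space of the stage is
proportional to
$E_jdE_jd\Omega_j\,\delta\big((Q-k)^2-2p_j\cdot(Q-k)-L^2\big)$. The energy
integral gives $E_j^2d\Omega_j/(2p_j\cdot(Q-k))$, and dividing by the Born
expression yields $z/(1-u)$. For incoming $j$ we have
$L^2=2p_j\cdot(p_{j'}-k)-2p_{j'}\cdot k$. Hence $d\bar x_j=(1-u)\,dx_j$ at fixed
$k$, and the flux supplies a factor $z$. The internal phase space of $L$ is
Lorentz invariant, which proves \eq{jac}. Note that
$\cJ_jh_j=\ell_j(1+z^2)/(2-2u)$ is bounded for $u<1/2$, and equals
$1+\cO(\omega)$.

Now write $k=\lambda\bar p_j+\cO(\omega\theta_j)$, with
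$\lambda=\omega/\bar E_j$. By \eq{z}, $1-z$ (outgoing) and $1/z-1$ (incoming)
both equal $\lambda+\cO(\omega\theta_j)$. Since $\bar L-L$ is $k-(1-z)\bar p_j$
and $k-(1/z-1)\bar p_j$ respectively, all Born momenta other than $p_j$ are
displaced by $\cO(\omega\theta_j)$.

A stage with $J_v\ne0$ and no external quark among its daughters is given one
sector, with $S_j=h_j=1$ and no condition on $u$. We split its daughters into two
groups, boost them from the rest frame of $Q-k$ to that of $Q$, and rescale their
relative three-momentum. The jacobian is the ratio of the two-body phase-space
volumes. We require $\cB$ to stay away from the corresponding threshold. The
jacobian is then $1+\cO(\omega)$ and the displacements are $\cO(\omega)$, so that
the estimates below hold with $\theta_j$ replaced by one.

\subsection{Soft and collinear limits at arbitrary width\label{app:amp}}

A Born diagram $\dg$ with resonances $\cT_\dg\subseteq\cT$ has the form
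$N_\dg/\prod_{\beta\in\cT_\dg}D_\beta$. By condition b.), $N_\dg$ is a bounded
Lipschitz function of the line momenta and of the external wave functions,
uniformly in $\gamma$. The same is then true of
$A=\sum_\dg N_\dg\prod_{\beta\notin\cT_\dg}D_\beta$. Let
$\Delta_{\dg,w}=\prod_{\beta\in\cT_\dg}D_\beta^w$. As the $D_\beta$ are bounded
above, $|\Delta_{\dg,w}|^{-1}\lesssim Z^{1/2}$.

Each diagram of the real amplitude $M_R$ is obtained by attaching the gluon to
some $\dg$. Omitting the factor $g_s$, there are three cases.
\begin{enumerate}
\item \emph{A vertex or a non-resonant internal line.} The resonant denominators
are $\Delta_{\dg,w}$ for some $w$, and the diagram is $\cO(Z^{1/2})$.
\item \emph{An external quark $i$.} The resonant denominators are
$\Delta_{\dg,v(i)}$. For an outgoing quark,
\begin{equation}
\frac{\bar u(p_i)\slashed\varepsilon(\slashed p_i+\slashed k)}{2p_i\cdot k}
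=\frac{p_i\cdot\varepsilon}{p_i\cdot k}\,\bar u(p_i)
+\frac{\bar u(p_i)\slashed\varepsilon\slashed k}{2p_i\cdot k}\,.
\end{equation}
Since $k=(\omega/E_i)p_i+\cO(\omega\theta_i)$ and
$\bar u\slashed\varepsilon\slashed p_i=2p_i\cdot\varepsilon\,\bar u$, the last
term is $\cO(1/\theta_i)$. Incoming quarks and antiquarks follow by crossing.
\item \emph{A coloured resonance $\beta$}, daughter of stage $\beta'$. With $\mu$
its complex mass and $P=P_\beta$, the numerator and the denominator obey
\begin{align}
(\slashed P+\mu)\slashed\varepsilon(\slashed P+\slashed k+\mu)
&=2P\cdot\varepsilon\,(\slashed P+\mu)-D_\beta(P)\slashed\varepsilon+\cO(\omega)\,,\\
\frac1{\Delta_{\dg,\beta'}\,D_\beta(P+k)}
&=\frac1{2P\cdot k}\left(\frac1{\Delta_{\dg,\beta'}}-\frac1{\Delta_{\dg,\beta}}\right).
\end{align}
By colour conservation the colour factor is ${\bf T}_\beta$. The diagram
therefore equals
\begin{equation}
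{\bf T}_\beta\,\frac{P\cdot\varepsilon}{P\cdot k}\,N_\dg
\left(\frac1{\Delta_{\dg,\beta'}}-\frac1{\Delta_{\dg,\beta}}\right)+\cO(Z^{1/2})\,.
\label{eq:resline}
\end{equation}
\end{enumerate}
The first term of \eq{resline} vanishes if $\beta\notin\cT_\dg$, because the two
denominators coincide. It also vanishes for a colourless $\beta\in\cT_\dg$,
because ${\bf T}_\beta N_\dg=0$. We may thus include it for every $\beta\in\cT$.

For small $\omega$, we evaluate all the $N_\dg$ at one Born point within
$\cO(\omega)$ of the real configuration. This costs $\cO(Z^{1/2}/\theta)$. The
explicit terms then add up to
$\sum_w\varepsilon\cdot J_w\sum_\dg N_\dg/\Delta_{\dg,w}$, and
$\sum_\dg N_\dg/\Delta_{\dg,w}=(A+\cO(\omega))/\Delta_w$. Let $\hat y$ be defined
by the first form of \eq{y}, but with the real momenta in the currents. We have
shown that $M_R=\sum_w\hat y_w+\cO(\omega U^{1/2})$. As
$|\hat y|\lesssim U^{1/2}$,
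\begin{equation}
R=\Big|\sum_w\hat y_w\Big|^2+\cO(\omega U)\,,
\label{eq:soft}
\end{equation}
uniformly in $\theta$ and $\gamma$.

For small $\theta=\theta_j$ and any $\omega$, all diagrams other than emission
off $j$ are $\cO(Z^{1/2}/\omega)$. In the remaining ones we write
$p_j\pm k=\tilde p+\cO(\omega\theta^2)$, where $\tilde p$ is lightlike and has the
same three-momentum, and we use the completeness relation for
$\slashed{\tilde p}$. By appendix~\ref{app:maps}, $\tilde p$ and the other
momenta lie within $\cO(\omega\theta)$ of $\bar\Phi_j$. Therefore
\begin{equation}
M_R=g_s{\bf T}_j\,\frac{\bar u(p_j)\slashed\varepsilon u(\tilde p)}{2p_j\cdot k}\,
\frac{A(\bar\Phi_j)}{\Delta_{v(j)}}+\cO(\theta U^{1/2})\,,
\end{equation}
or its crossed version. The spinor product conserves helicity. Its square, summed
over $\varepsilon$, is
$4(\vec p_{j\perp}\cdot\vec{\tilde p}_\perp+p_j\cdot\tilde p)$, where $\perp$ is
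relative to $\vec k$. To leading order in $\theta$, the angles of $\tilde p$ to
$k$ and to $p_j$ are $z\theta$ and $(1-z)\theta$ for outgoing $j$, and $\theta/z$
and $(1-z)\theta/z$ for incoming $j$. In both cases the square is
$4h_jE_j^2\theta^2(1+\cO(\theta))$, and
\begin{equation}
R=\frac{4g_s^2C_F\,h_j}{\omega^2\theta^2}\,
\frac{|A(\bar\Phi_j)|^2}{|\Delta_{v(j)}|^2}+\cO(\theta U)\,,
\label{eq:coll}
\end{equation}
uniformly in $\omega$ and $\gamma$.

\subsection{Proof of the hard-event bound\label{app:H}}

Let $F_v=\rho|y_v|^2=|y_v|^2+f_v$, and let $y_{\neg v}$ collect the $y_w$ with
$w\ne v$. From \eq{rho}, $|\rho-1|\lesssim|y_{\neg v}|/|y|$ and
$|\nabla\rho|\lesssim1/|y|$. Thus $|\nabla F_v|\lesssim|y_v|$, and
\begin{equation}
|f_v(y)|\lesssim|y_v|\min(|y_v|,|y_{\neg v}|)\,,\qquad
|F_v(y)-F_v(y')|\lesssim(|y_v|+|y_v'|)\,|y-y'|\,.
\label{eq:Fprop}
\end{equation}
The second inequality also holds for $f_v$. The constants depend only on $n_s$.
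In particular they do not involve the ratios $\Delta_v/\Delta_w$, which can be
arbitrarily large. Furthermore, $S_l$ removes the collinear singularities of the
other quarks in its stage, and $h_l$ is bounded on $\cR$, so that
\begin{equation}
K_l\lesssim \Theta_lS_l|y_{v(l)}|^2\lesssim
\frac{\as}{\omega^2\theta_l^2|\Delta_{v(l)}|^2}\,.
\label{eq:Kup}
\end{equation}
Let $j$ be the quark nearest to the gluon, and $v=v(j)$. By condition a.),
$\theta_l\gtrsim1$ for $l\ne j$. We fix a large constant $C_1$ and a small
constant $\eta$, and distinguish three regions.

\emph{Collinear region: $\theta<\eta$ and $\theta\le C_1\omega$.} By \eq{Kup},
$K_l\lesssim\theta^2U$ for $l\ne j$. In sector $j$, we have $\Theta_j=1$ by
condition c.), $S_j=1+\cO(\theta^2)$, and
$|y_{\neg v}|\lesssim\theta U^{1/2}$. Then $|f_v|\lesssim\theta U$ by \eq{Fprop}.
Finally, $h_j|y_v|^2$ equals the explicit term of \eq{coll} up to
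$\cO(\theta U)$. Hence $|R-K|\lesssim\theta U\lesssim\min(\omega,\theta)U$.

\emph{Soft region: $\omega<\eta$ and $\theta>C_1\omega$.} Here $\Theta_l=1$ and
$h_l=1+\cO(\omega)$ for all $l$. We define $\hat y$ with $A(\bar\Phi_j)$, and
$\hat S_l$ with the real momenta. The $\hat S_l$ of each stage sum to one, so
\eq{soft} becomes
\begin{equation}
R=\sum_l\hat S_l\,F_{v(l)}(\hat y)+\cO(\omega U)\,.
\end{equation}
We compare this with $K$ term by term. The maps change directions by
$\cO(\omega)$, so for large $C_1$ all gluon--quark angles are comparable before
and after the map. The $S_l$ are Lipschitz functions of the directions, and
replacing $\hat S_l$ by $S_l$ costs $\cO(\omega U)$. In sector $j$ the direction
of $j$ is unchanged, so that $|y-\hat y|\lesssim\omega U^{1/2}$, and \eq{Fprop}
gives an error $\cO(\omega U)$. In a sector $l\ne j$ we have only
$|y-\hat y|\lesssim(\omega/\theta)U^{1/2}$. However,
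$S_l(|y_{v(l)}|+|\hat y_{v(l)}|)\lesssim\theta U^{1/2}$ as in \eq{Kup}, and
\eq{Fprop} again gives $\cO(\omega U)$. Hence
$|R-K|\lesssim\omega U\lesssim\min(\omega,\theta)U$.

\emph{Elsewhere} both $\omega$ and $\theta$ are bounded away from zero, and
$R,K\lesssim U$ suffices. This proves \eq{main}.

\subsection{Phase-space integrals\label{app:int}}

Fix a stage $v$, and let $s_\beta$ be the virtualities that appear in $\Delta_v$.
For non-negative functions $\psi$ and $\varphi$,
\begin{equation}
\int_\cR d\Phi_R\,\psi(s,\omega)\,\varphi(\omega,\theta)\lesssim
\int\prod_\beta ds_\beta\int\omega\,d\omega\,\theta\,d\theta\;
\psi(s,\omega)\,\varphi(\omega,\theta)\,,
\label{eq:meas}
\end{equation}
where $\omega$ and $\theta$ range over bounded intervals. To see this, factorise
$d\Phi_R$ into $\prod ds_\beta$ and one phase space per stage. That of stage $v$
is $[dk]$ times the phase space of a system with momentum $Q-k$. Generate the
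momenta from the production downwards, and consider a quark $l$. Of the gluon and
$l$, the one generated last is isotropic, either in the collider frame (the
gluon, once its upper energy limit is relaxed) or in the rest frame of a system
with bounded boost (the quark). The measure of $\theta_l$ is therefore
$\lesssim\theta_l\,d\theta_l$. All other phase-space volumes are bounded, and
summing over $l$ gives \eq{meas}.

We now use $\int\prod ds_\beta\,|\Delta_v|^{-2}\lesssim\sigma_B$ and
$\int\min(\omega,\theta)\,d\theta/\theta\lesssim\omega(1+|\ln\omega|)$. The
right-hand side of \eq{main} thus has the energy spectrum
$\lesssim\as\sigma_B(1+|\ln\omega|)\,d\omega$, which proves item~1 and
\eq{softH}.

Next, let $d_+=\max_\beta|D_\beta^v|$. For $w\ne v$, each $D^w_\beta$ either
equals $D^v_\beta$ or differs from it by $\pm2P_\beta\cdot k$, and at least one
differs. Hence, for a large constant $C_2$,
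\begin{equation}
|\Delta_v/\Delta_w|\lesssim d_+/\omega\qquad\text{if }\ \omega>C_2d_+\,.
\label{eq:ratio}
\end{equation}
It follows that $Z\pi_v\pi_w\lesssim|\Delta_v|^{-2}\min(1,d_+^2/\omega^2)$. The
integral of this over the $s_\beta$ is $\lesssim\sigma_B\min(1,\gamma/\omega)$.
Integrating with $\as(1+|\ln\omega|)\,d\omega$ gives \eq{amb}.

\subsection{Proof of the standard-event bound\label{app:S}}

Fix a Born point and a sector $j$, set $v=v(j)$, and let $\theta$ now refer to
the Born directions. We have $y_w=y^\circ_w\Delta_v/\Delta_w$. At most one stage
is collinearly enhanced, so
$|y^\circ_v||y^\circ_{\neg v}|\lesssim\as B/(\omega^2\theta)$.
Equation~\eqref{eq:ratio} holds for all $k$ in the sector, because
$P_\beta\cdot k=(P_\beta+k)\cdot k$ and one of these two momenta has the Born
virtuality.

For $\omega<\eta d_-$, with $\eta$ small, both step functions equal one, and both
$\Delta_v/\Delta_w$ and $\cJ_jh_j$ are $1+\cO(\omega/d_-)$. For $\omega>C_2d_+$
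we have $\Theta^\circ=0$ and use \eq{ratio}. In between we use
$|\Delta_v/\Delta_w|\le X$ and $S_j|y_v|^2\lesssim\as B/(\omega\theta_j)^2$. In
each range \eq{Fprop} then gives
\begin{equation}
|G_j|\lesssim\frac{\as B}{\omega^2}\times
\begin{cases}
\omega/(d_-\theta)&\omega<\eta d_-\,,\\
\min(\theta_j^{-2},X\theta_j^{-1})&\eta d_-\le\omega\le C_2d_+\,,\\
d_+/(\omega\theta)&\omega>C_2d_+\,.
\end{cases}
\end{equation}
The first and third ranges integrate to $\cO(\as B)$. In the second, the angular
integral is $\lesssim1+\ln X$ and the energy integral is
$\lesssim1+\ln(d_+/d_-)$. Since the widths are comparable, $d_+/d_-\lesssim X$,
and \eq{Gbound} follows.

\section{Technicalities on multiple emissions\label{app:multi}}

To prove \eq{allorder}, we factor out of both distributions one Poisson process
that contains all the large logarithms, and expand what remains.

A configuration consists of a value of $x$ and an unordered collection of gluons.
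We combine two configurations by adding the values of $x$ and joining the
collections. This defines a commutative convolution $*$ of measures, and the
total-variation norm obeys $\|\mu*\mu'\|\le\|\mu\|\|\mu'\|$. Let $[x]$ be the
unit mass at $x$ with no gluons, and $1=[0]$. Let $[k]_0$ and $[k]_t$ be the unit
masses with one gluon $k$, at $x=0$ and $x=-\delta$ respectively. We define the
reference rates
\begin{equation}
r_v=e_v^2+c_v\,,\qquad
c_v=\frac{2c\,e_v^2}{e_0^2+e_t^2}\,\Theta(\gamma-\delta)\,,
\end{equation}
which are non-negative and independent of $x$. The measure
\begin{equation}
\Pi=\exp_*\int d\nu\sum_vr_v\,([k]_v-1)
\end{equation}
is therefore a probability distribution, and $\|\Pi\|=1$. We shall write
$P_{\rm MC}=\Pi*Q_{\rm MC}$ and $P_{\rm ex}=\Pi*Q_{\rm ex}$. It then suffices to
show that $\|Q_{\rm MC}-Q_{\rm ex}\|\lesssim\as^2$.

\subsection{The matched shower}

By the definition in section~\ref{sec:multi},
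\begin{equation}
Q_{\rm MC}=\int dx\,w\,(1+b)\,[x]*\exp_*E_x\,,\qquad
E_x=\int d\nu\sum_v(\kappa_v-r_v)([k]_v-1)\,.
\end{equation}
We apply appendix~\ref{app:S} with $\cJ_jh_j=1$, $d_+=d_-=|D|$ and
$X=|D|/\gamma$. It bounds $\int d\nu\,|\kappa_v-r_v|$ by $\cO(\as(1+\ln X))$ if
the step in $c_v$ is placed at $\delta=|D|$. Moving the step to $\gamma$ costs at
most $2\as\ln X\int d\Omega\,|c|$. Thus $\|E_x\|\le C_3\as(1+\ln X)$ for some
constant $C_3$.

Next, \eq{b} can be written as
\begin{equation}
b=\int d\nu\sum_v(\kappa_v-r_v)-2\int d\nu\,c
\left[\re\frac{D^2}{D^2-\delta^2}-\Theta(\gamma-\delta)\right].
\end{equation}
The square bracket is the derivative with respect to $\ln\delta$ of
$\frac12\ln\big(\max(\delta,\gamma)^2/|D^2-\delta^2|\big)$. This function is at
most $\ln(2X)$ in modulus, because
$1/(2X)\le|D\pm\delta|/\max(\delta,\gamma)\le2X$. Hence
$|b|\lesssim\as(1+\ln X)$, whatever the endpoints of the $\delta$ integral. It
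follows that
\begin{equation}
\|(1+b)\exp_*E_x-1-b-E_x\|\lesssim\as^2(1+\ln X)^2X^{C_3\as}\,.
\end{equation}
For $C_3\as\le1/2$ the right-hand side has an average $\cO(\as^2)$ under $w$, and
so
\begin{equation}
Q_{\rm MC}=\int dx\,w\,[x]*(1+b+E_x)+\cO(\as^2)\,.
\label{eq:QMC}
\end{equation}

\subsection{The exact distribution}

We write the square in \eq{Pex} as an integral over $\tau$ and $\tau'$, and set
$\zeta=e^{i\delta\tau}$ and $\zeta'=e^{-i\delta\tau'}$. A real gluon contributes
the factor $j_\tau\cdot j_{\tau'}^*=r_0+r_t\zeta\zeta'+q_R$, and the virtual
exponent is $-\int d\nu\,(r_0+r_t+q_V)$, where
\begin{equation}
q_R=c\,(\zeta+\zeta')-c_0-c_t\zeta\zeta'\,,\qquad
q_V=c\,(\cos\delta\tau+\cos\delta\tau')-c_0-c_t\,.
\end{equation}
Multiplication by $\zeta\zeta'$ shifts the distribution of $x$ by $-\delta$. The
terms in $r_v$ therefore produce the convolution with $\Pi$. What remains is
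$Q_{\rm ex}=\sum_nQ_n$, where $Q_n$ has a factor $1/n!$ and $n$ integrations
$d\nu_i$. Each of these carries either a real gluon with weight $q_R$, or no
gluon and weight $-q_V$.

Expanding these weights gives monomials $e^{is\tau-is'\tau'}$, with $s$ and $s'$
signed sums of the $\delta_i$. The time integrals turn each monomial into
\begin{equation}
g_{s,s'}(x)=\frac{\gamma/\pi}{(x+s+i\gamma)(x+s'-i\gamma)}\,.
\end{equation}
In $L^1(dx)$ these functions obey
\begin{equation}
\|g_{s,s'}\|\le1\,,\qquad
\|\partial_sg_{s,s'}\|,\ \|\partial_{s'}g_{s,s'}\|\le\frac1\gamma\,,\qquad
\|g_{s,s'}\|\lesssim\Big(\frac{\gamma}{|s-s'|}\Big)^{1/2}.
\label{eq:gprop}
\end{equation}
The first two bounds follow from the Cauchy--Schwarz inequality. For the third,
splitting the integral midway between the two peaks gives
$\|g_{s,s'}\|\lesssim\xi^{-1}\ln(2+\xi)$, with $\xi=|s-s'|/\gamma$.

In $Q_n$, let mode $1$ be that with the largest $|\ln(\delta_i/\gamma)|$, which
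gives a factor $n$. Let this largest value lie in $[N,N+1)$, with $N$ an integer.
The coefficients of the monomials of each mode are $\cO(|c|)$, and are integrable
over $\Omega$. There are two cases.
\begin{itemize}
\item If $\delta_1<\gamma$, then $q_R$ and $q_V$ vanish at $\zeta=\zeta'=1$. They
are thus combinations of differences between a monomial and one. The derivative
bound in \eq{gprop} yields a factor $\delta_1/\gamma\le e^{-N}$.
\item If $\delta_1>\gamma$, only the monomials $\zeta^{\pm1}$ and
$\zeta'^{\pm1}$ occur for this mode, so $s-s'$ is $\pm\delta_1$ plus a quantity
independent of $\delta_1$. Integrating the last bound in \eq{gprop} over
$d\delta_1/\delta_1$ in the given interval yields $\cO(e^{-N/2})$, whatever that
quantity is.
\end{itemize}
Each of the other modes ranges over an interval of length at most $2N+2$ in
$\ln\delta$. Using $t^m/m!\le8^me^{t/8}$, we obtain
\begin{equation}
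\|Q_n\|\le(C_4\as)^n\sum_{N\ge0}e^{-N/2}\,\frac{(2N+2)^{n-1}}{(n-1)!}
\le(C_5\as)^n\,.
\end{equation}
For $C_5\as\le1/2$ this gives $Q_{\rm ex}=Q_0+Q_1+\cO(\as^2)$.

It remains to compare with \eq{QMC}. Clearly $Q_0=\int dx\,w\,[x]$. The
one-gluon density of $Q_1$ is $2c\,\re\,g_{\delta,0}-c_0w(x)-c_tw(x+\delta)$. It
equals that of \eq{QMC}, because the definition of $\rho$ implies
\begin{equation}
\kappa_0(x)\,w(x)+\kappa_t(x+\delta)\,w(x+\delta)
=e_0^2\,w(x)+e_t^2\,w(x+\delta)+2c\,\re\,g_{\delta,0}(x)\,.
\end{equation}
The no-gluon density of $Q_1$ is
$-w\int d\nu\,\big[2c\,\re\,\big(D^2/(D^2-\delta^2)\big)-c_0-c_t\big]$. By
\eq{b} this equals $w\,\big[b-\int d\nu\sum_v(\kappa_v-r_v)\big]$, which is the
first-order no-gluon density of \eq{QMC}. Hence
$\|Q_{\rm MC}-Q_{\rm ex}\|\lesssim\as^2$, and \eq{allorder} is proved.

\end{document}
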